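\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}P^2}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\title{Genera of leaves in the bifurcation locus of polynomial foliations of $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

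\begin{document}
\maketitle

\begin{abstract}
We study handles on the leaves of polynomial foliations of $\CP$, without assuming that there is an invariant line.
First, we prove that foliations of degree $n$ having a leaf with at least $\lfloor (n-1)(n+5)/2\rfloor$ handles are dense in the whole bifurcation locus.
Second, we show that this locus contains a neighborhood of a generic foliation with an invariant line, and a neighborhood of every minimal non-discrete foliation with hyperbolic singular points.
This answers a question of Goncharuk and Kudryashov.
\end{abstract}

\section{Introduction}

Fix $n\geq 2$.
A vector field
\[
 \dot x=P(x,y),\qquad \dot y=Q(x,y)
\]
with coprime polynomial components defines a singular foliation of $\bC^2$, which extends to $\CP$.
As in \cite{GK}, we write $\cA_n$ for the space of the foliations with $\deg P,\deg Q\leq n$.
A generic one leaves the line at infinity invariant.
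We write $\cB_{n+1}$ for the space of all foliations of $\CP$ that have $n$ tangencies with a generic line; these are usually called foliations of degree $n$.
This space has dimension $n^2+4n+2$ and contains an open dense part of $\cA_n$.
The projective group has dimension $8$, so the number of moduli is
\[
 N=n^2+4n-6.
\]

According to Anosov's conjecture, the non-algebraic leaves of a generic foliation of either class should be discs, apart from countably many cylinders.
The analogous statement for analytic foliations of $\bC^2$ is a theorem of T.~Firsova and T.~Golenishcheva-Kutuzova \cite{F06,K06}.
In $\cB_{n+1}$, the conjectured description holds for all foliations near the Jouanolou foliation.
This was proved by A.~Alvarez and B.~Deroin \cite{AD} for $n=2$, and by S.~Gehlawat \cite{Geh1,Geh2} for all $n$.
These foliations are structurally stable and have no dense leaves.

In the opposite direction, N.~Goncharuk and Yu.~Kudryashov proved the following.

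\begin{theorem*}[see \cite{GK}]
A dense subset of $\cA_n$ consists of foliations with a leaf of genus at least $\frac{(n+1)(n+2)}2-4$.
\end{theorem*}

Their handles are built in smaller and smaller neighborhoods of the invariant line.
A generic foliation from $\cB_{n+1}$ has no algebraic leaves, and they ask \cite[Sec.~3]{GK} whether a similar statement holds in \emph{some} open subset of $\cB_{n+1}$.
By the results on the Jouanolou foliation, it cannot hold in the whole space.
We shall prove that it holds wherever the topology of leaves changes, in the following sense.

A loop on a leaf is a \emph{hyperbolic limit cycle} if its multiplier, i.e., the derivative of its holonomy, does not lie on the unit circle.
Such a cycle survives small perturbations of the foliation.

\begin{definition}
\label{def:bif}
Let $L$ be a leaf of $\cF\in\cB_{n+1}$ with a hyperbolic limit cycle $c$.
A loop on $L$ based at a point of $c$ \emph{persists} if, for every foliation close to $\cF$, its lift starting on the perturbed cycle $c$ is closed.
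We say that $\cF$ is \emph{unstable} if some loop does not persist on some such leaf $L$ that lies in the closure of every leaf.
The \emph{bifurcation locus} $\Bif\subset\cB_{n+1}$ is the closure of the set of unstable foliations.
\end{definition}

The intersection of the closures of all leaves is called the \emph{limit set}.
For a generic foliation it is the support of the unique harmonic current, see \cite{FS10} and \cite[Sec.~5]{Geh2}.
So an unstable foliation is one for which a single loop in the limit set can be separated from a limit cycle.
Our main result says that this is enough to create many handles.

\begin{theorem}
\label{thm:handles}
For each $n\geq2$, the foliations having a leaf with at least
\[
 \left\lfloor\frac{N+1}2\right\rfloor=\left\lfloor\frac{(n-1)(n+5)}2\right\rfloor
\]
handles are dense in $\Bif$.
This leaf can be chosen to be dense in $\CP$.
\end{theorem}

In fact, we prove a similar statement for analytic families of any dimension, see Theorem~\ref{thm:families}.

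The next theorem shows that $\Bif$ is large.
A foliation is \emph{minimal} if all its leaves are dense.
It is \emph{non-discrete} if some sequence of non-identical holonomy maps, defined on a common disc, converges uniformly to the identity.

\begin{theorem}
\label{thm:bif}
The set $\Bif$ is the closure of an open set of minimal foliations.
It contains a neighborhood in $\cB_{n+1}$
\begin{itemize}
\item of each foliation from an open dense subset of $\cA_n$;
\item of each minimal non-discrete foliation whose singular points are complex hyperbolic.
\end{itemize}
\end{theorem}

Together, the two theorems answer the question from \cite{GK}.
We also extend D.~Volk's theorem \cite{V06} on the density of separatrix connections from $\cA_n$ to $\Bif$.

\begin{theorem}
\label{thm:separatrices}
A dense subset of $\Bif$ consists of foliations that have $n^2+n+1$ complex hyperbolic singular points and a leaf containing a separatrix of each of them.
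\end{theorem}

\begin{remark}
We neither prove nor disprove Anosov's conjecture: our construction only produces handles along analytic submanifolds.
We also prove no upper bound on the genus.
Still, $g$ handles require $2g$ cycles on one leaf, which amounts to $2g-1$ equations on $N$ moduli.
The number in Theorem~\ref{thm:handles} is the largest one allowed by this heuristic count.
\end{remark}

The plan of creating handles one at a time, and then moving them to one leaf, comes from \cite{GK}.
Rescaling holonomy maps by a contraction goes back to Yu.~Ilyashenko, see \cite[Sec.~28]{IY}.
F.~Loray and J.~Rebelo \cite{LR03} used it to find open sets of minimal rigid foliations near $\cA_n$, and Section~\ref{sec:bif} builds on their method.
In Section~\ref{sec:volk} we use holomorphic motions and invariant line fields in the manner of \cite{MSS83,S81}, and the triviality of deformations with constant holonomy, cf.~\cite{GM88}.

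The main new difficulty is to control the intersections of long loops when they cannot be separated by their distances to an invariant line.
For this we prove a version of Volk's theorem in which the connecting path avoids given loops (Lemma~\ref{lem:connect}).
We then show that it applies to the two sides of any separating simple cycle with a small enough multiplier (Section~\ref{sec:handles}).

\section{Preliminaries}

\subsection{Handles}
\label{sub:handles}

A \emph{handle} is a subset of a leaf homeomorphic to a punctured torus.
A leaf has at least $g$ handles if it contains $g$ disjoint ones.

We say that two loops $\gamma,\beta$ on a leaf form a \emph{crossing pair} if $\gamma$ is simple and $\beta$ meets $\gamma$ exactly once, transversally.
Erasing subloops of $\beta$, we can make it simple as well.
Hence every neighborhood of $\gamma\cup\beta$ in the leaf contains a handle, and $g$ disjoint crossing pairs on one leaf give $g$ handles.

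\subsection{The space of foliations}
\label{sub:space}

A foliation $\cF\in\cB_{n+1}$ is given by a section $\omega$ of $\Omega^1_{\CP}(n+2)$ with finitely many zeros, defined up to a constant factor.
Its tangent and normal bundles are $\cO(1-n)$ and $\cO(n+2)$.
If the singular points are non-degenerate and $\mathcal I$ is the ideal sheaf of the set $\Sing\cF$, then we have an exact sequence
\begin{equation}
\label{eq:sequence}
 0\to\cO(1-n)\to T\CP\xrightarrow{\ \omega\ }\mathcal I(n+2)\to0,
\end{equation}
and there are $n^2+n+1$ singular points, see \cite[Ch.~2]{Br15}.

A singular point is \emph{complex hyperbolic} if its eigenvalues are non-zero and their ratio is not real.
The foliations with only complex hyperbolic singular points form an open set.
Those of them that have no invariant algebraic curves are dense in $\cB_{n+1}$, see \cite{LNS96}.

By the Poincar\'e linearization theorem, a complex hyperbolic point has arbitrarily small neighborhoods of the form $\{|x|,|y|<2\}$ in which the foliation is given by $x\partial_x+\alpha y\partial_y$, $\operatorname{Im}\alpha>0$.
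We call them \emph{linearizing bidiscs}.
The two punctured axes are the \emph{separatrices}.
The circle $(e^{is},0)$ is a hyperbolic limit cycle with multiplier $e^{2\pi i\alpha}$.
Its lifts are the spirals
\begin{equation}
\label{eq:spiral}
 s\mapsto(e^{is},\,y_0e^{i\alpha s}),\qquad s\geq0,
\end{equation}
along which $|y|$ strictly decreases if $y_0\neq0$.

We often denote points of $\cB_{n+1}$ by $\lambda$ and the corresponding foliations by $\cF_\lambda$.
Submanifolds are complex and locally closed.
A submanifold $\cM\subset\cB_{n+1}$ is \emph{effective} if none of its non-zero tangent vectors is tangent to an orbit of $PGL_3(\bC)$.
A submanifold of an effective one is effective.
The dimension of the orbits is at most $8$ and is locally constant on an open dense set.
Hence an effective submanifold of dimension $N$ passes through each point of this set.

\subsection{Holonomy}

A \emph{cross-section} is an open holomorphic disc transverse to the foliation.
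A path on a leaf of $\cF_{\lambda_0}$ between two cross-sections lifts to nearby leaves of nearby foliations.
Its \emph{holonomy germ} $h_\lambda(z)$ is holomorphic in $(\lambda,z)$.
A \emph{holonomy map} is a univalent map given by a continuous family of such paths.
On a compact part of its domain, it extends to nearby foliations and depends holomorphically on $\lambda$.

Given a hyperbolic limit cycle, we orient it so that its multiplier satisfies $|\mu|<1$.
By the Koenigs theorem, a cross-section through the cycle has a chart $z$, holomorphic in $\lambda$, in which the holonomy of the cycle is
\[
 f(z)=\mu(\lambda)z,\qquad z\in S=\{|z|<1\}.
\]
We call it the \emph{linearizing chart}.
The disc $S$ can be made arbitrarily small.

A \emph{moving loop} over $\cM$ is a continuous family of loops on leaves of $\cF_\lambda$, $\lambda\in\cM$, whose base point is holomorphic in $\lambda$.

\begin{lemma}
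\label{lem:obstacles}
Let $\eta$ be a path on a leaf of $\cF_{\lambda_1}$ that starts at the point $0$ of a cross-section.
\begin{enumerate}
\item Let $\Gamma_\lambda$ be a finite union of moving loops over $\cM\ni\lambda_1$.
Then there are finitely many holomorphic germs $e_i\colon(\cM,\lambda_1)\to(\bC,0)$ with the following property.
For $(\lambda,z)$ close to $(\lambda_1,0)$, the lift of $\eta$ starting at $z$ can meet $\Gamma_\lambda$ only if $z=e_i(\lambda)$ for some $i$.
\item Let $K$ be a subset of a leaf of $\cF_{\lambda_1}$ that is compact in the topology of the leaf.
Then the lifts of $\eta$ to the leaves of $\cF_{\lambda_1}$ that start at small $z\neq0$ avoid $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be one of the loops.
The pairs $(s,s')$ with $\eta(s)=\gamma_{\lambda_1}(s')$ form a compact set.
Near such a pair, the lift of $\eta$ and the loop $\gamma_\lambda$ run in two plaques of one flow box.
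The transverse coordinates of these plaques are $H_\lambda(z)$ and $w(\lambda)$, where $H$ is a holonomy germ and $w$ is holomorphic.
An intersection forces $z=H_\lambda^{-1}(w(\lambda))$.
Finitely many such neighborhoods cover the compact set, and for all other pairs the two points stay apart.

For the second assertion, note that $K$ meets only finitely many plaques of a compact flow box.
So near each point of $\eta$ it meets at most the plaque of $\eta$ itself.
\end{proof}

\begin{lemma}
\label{lem:total}
Suppose that every leaf of $\cF$ meets a cross-section $D$. Then
\begin{enumerate}
\item the same is true for all foliations close to $\cF$;
\item for any chart on $D$, some holonomy germ from $D$ to $D$ has a non-real derivative at some point.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a line $T$ disjoint from $\Sing\cF$.
Each point of $T$ is joined to $D$ by a path on a leaf.
By compactness, this remains true for all points of some neighborhood of $T$ and all nearby foliations.
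Every leaf meets this neighborhood.
Indeed, otherwise it would be parametrized by a bounded, hence entire, hence constant solution of a polynomial differential equation in $\CP\setminus T$.

Suppose that the second assertion fails.
Then all holonomy germs from $D$ to $D$ have constant derivatives.
Projecting to $D$ along paths on leaves, we get local first integrals $u$ near all regular points.
Their differentials are local frames of the conormal bundle, and differ by locally constant factors.
So this bundle has degree $0$ on $T$, while its degree is $-(n+2)$.
\end{proof}

\section{The bifurcation locus}
\label{sec:bif}

In this section we define the open set from Theorem~\ref{thm:bif}.
We prove this theorem except for one inclusion, which is postponed to Corollary~\ref{cor:unstable}.

\subsection{Coverings}

The following condition is a holomorphic version of the covering property of blenders \cite{BD96}.

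\begin{definition}
A \emph{covering} for $\cF$ consists of two concentric discs $\Delta\Subset D$ in a chart of a cross-section, and finitely many holonomy maps $f_i$ defined near $\overline D$, such that
\begin{itemize}
\item $f_i(\overline D)\subset D$, and $|f_i'|<1$ on $\overline D$;
\item $\overline\Delta\subset\bigcup_i f_i(\Delta)$;
\item every leaf meets $D$.
\end{itemize}
Let $\cU\subset\cB_{n+1}$ be the set of foliations that have a covering and only complex hyperbolic singular points.
\end{definition}

By Lemma~\ref{lem:total}, a covering survives small perturbations, with the same discs.
In particular, $\cU$ is open.
For an infinite sequence of indices $I=(i_1,i_2,\dots)$, put
\begin{equation}
\label{eq:xI}
 f_{I,k}=f_{i_1}\circ\dots\circ f_{i_k},\qquad x_I=\lim_{k\to\infty}f_{I,k}(z),\quad z\in D.
\end{equation}
The limit does not depend on $z$, and the convergence is locally uniform in $\lambda$.
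By the second condition, each point of $\Delta$ belongs to all the sets $f_{I,k}(\Delta)$, $k\geq1$, for some $I$, and hence equals $x_I$.
So the closure of any leaf contains $\Delta$, and any leaf meets $\Delta$.
The closure of a leaf is invariant, thus \emph{a foliation with a covering is minimal}.

\subsection{Construction of a covering}

\begin{lemma}
\label{lem:covering}
Let $\cF_k\to\cF$.
Suppose that $\cF$ has a hyperbolic limit cycle with linearizing chart $S$, and that every leaf of $\cF$ meets every neighborhood of $0\in S$.
Denote by $\mu_k\to\mu$ the multipliers of this cycle.
Suppose also that
\begin{enumerate}
\item there are holonomy maps $h_k$ of $\cF_k$ between subsets of $S$, and integers $m_k\geq0$, such that
\begin{equation}
\label{eq:rescale}
 \mu_k^{-m_k}h_k(\mu_k^{m_k}z)\to az+\tau,\qquad a,\tau\in\bC^*,
\end{equation}
uniformly on compact subsets of $\bC$;
\item there is a holonomy germ $g$ of $\cF$ from $S$ to $S$ and a point $x$ such that $g'(x)\notin\bR$ and $g(x)\in\tau\bR$.
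\end{enumerate}
Then $\cF_k$ has a covering for all large $k$.
\end{lemma}

If $\mu\notin\bR$, then the second condition holds with $g(z)=\mu z$, $x=0$.

\begin{proof}
Consider the maps $z\mapsto\mu_k^{-m}h(\mu_k^mz)$, where $m\geq0$ and $h$ is a holonomy map of $\cF_k$ between subsets of $S$.
Multiplication by $\mu_k$ is a holonomy map, so $m$ can always be increased.
Hence these maps are closed under composition and inversion.
Wherever both the argument and the value lie in $S$, they are holonomy maps.

Call a univalent map \emph{admissible} if it is a limit of such maps as $k\to\infty$, uniformly on compact subsets of its domain.
Admissible maps are closed under composition and inversion.
By a diagonal argument, a univalent limit of admissible maps is admissible.
The maps $f(z)=\mu z$ and $A(z)=az+\tau$ are admissible on $\bC$, and $g$ is admissible near $x$.

Let $G$ be the set of $s\in\bC$ such that $z\mapsto z+s$ is admissible on $\bC$.
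It is a closed subgroup, and $\mu G=G$.
It contains $(\mu-1)\tau$, because
\[
 f\circ A\circ f^{-1}\circ A^{-1}(z)=z+(\mu-1)\tau .
\]
We claim that $G=\bC$.
If $\mu\notin\bR$, then $G$ contains the arbitrarily fine lattices $\mu^m(\mu-1)\tau(\mathbb Z+\mu\mathbb Z)$, and the claim follows.
If $\mu\in\bR$, then the same reasoning gives $G\supset\tau\bR$.
In particular, $y=g(x)\in G$.
For $s\in\tau\bR$ the maps
\[
 z\mapsto\mu^{-m}\Bigl(g\bigl(g^{-1}(y+\mu^mz)+\mu^ms\bigr)-y\Bigr)
\]
are admissible on discs that exhaust $\bC$ as $m\to\infty$, and converge to $z+g'(x)s$.
So $G$ contains a second line $g'(x)\tau\bR$, and again $G=\bC$.

Take $r>0$ such that $R=2r/(1-|\mu|)<1$.
Put $\Delta=\{|z|<r\}$ and $D=\{|z|<R\}$.
Choose finitely many $b_i\in\overline\Delta$ so that the discs $\mu\Delta+b_i$ cover $\overline\Delta$.
The maps $\mu z+b_i$ are admissible and satisfy the first two conditions in the definition of a covering.
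For large $k$, so do the holonomy maps of $\cF_k$ that approximate them.
Finally, by Lemma~\ref{lem:total} every leaf of $\cF_k$ meets $S$.
Applying powers of $z\mapsto\mu_kz$, we see that it meets $D$.
\end{proof}

We shall obtain \eqref{eq:rescale} as follows.
Suppose that the maps $h_k$ converge on a fixed neighborhood of $0$ to a map $az+O(z^2)$, $a\neq0$.
Then \eqref{eq:rescale} holds as soon as $m_k\to\infty$ and $h_k(0)/\mu_k^{m_k}\to\tau$.
In particular, \emph{if $h_k(0)\neq0$ for all $k$, then \eqref{eq:rescale} holds along a subsequence, for some $\tau\neq0$}.
Indeed, it suffices to choose $m_k$ so that $|\mu_k|<|h_k(0)/\mu_k^{m_k}|\leq1$.

\subsection{Proof of Theorem~\ref{thm:bif}}

We shall see in Corollary~\ref{cor:unstable} that $\cU\subset\Bif$.
It remains to prove that $\overline\cU$ contains all unstable foliations, as well as the two kinds of neighborhoods listed in the theorem.

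\paragraph{Unstable foliations.}
Let $\cF=\cF_{\lambda_0}$ be unstable.
Take the linearizing chart of the cycle $c$, and let $h_\lambda$ be the holonomy of a loop that does not persist.
Then $\eps(\lambda)=h_\lambda(0)$ vanishes at $\lambda_0$, but not identically.
Lemma~\ref{lem:total} provides a germ $g$ with $g'(x)\notin\bR$.
Moving $x$ slightly, we may assume that $\tau=g(x)$ is not zero.

Restrict $\lambda$ to a holomorphic disc through $\lambda_0$ on which $\eps\not\equiv0$.
By the Hurwitz theorem, for large $k$ the equations $\eps(\lambda)=\tau\mu(\lambda)^k$ have solutions $\lambda_k\to\lambda_0$.
Lemma~\ref{lem:covering} with $m_k=k$ shows that $\cF_{\lambda_k}$ has a covering for large $k$.
A further small perturbation keeps the covering and makes all singular points complex hyperbolic.
Thus $\cF\in\overline\cU$.

\paragraph{Foliations with an invariant line.}
The foliations $\cF\in\cA_n$ with the following properties are dense in $\cA_n$, see \cite[Sec.~28]{IY}:
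\begin{itemize}
\item the line at infinity is invariant and carries $n+1$ complex hyperbolic singular points;
\item the holonomy along a loop around the first of them has a non-real multiplier;
\item all leaves in $\bC^2$ are dense.
\end{itemize}
Fix such an $\cF$.
Let $\mathbf M_1,\dots,\mathbf M_{n+1}$ be the holonomy maps along the standard loops around these points.
They extend to nearby foliations from $\cB_{n+1}$.
We use the linearizing chart of the first loop.

Suppose that $\mathbf M_j(0)=0$ for all $j$, for some foliation close to $\cF$.
Then the line at infinity with $n+1$ small discs removed lifts to a compact piece of a leaf.
Each boundary circle of this piece lies on a separatrix of the perturbed singular point, since the hyperbolic holonomy around this point has only one fixed point nearby.
Adding discs on the separatrices, we get a compact invariant curve, which is algebraic.

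Now let $\cF_k\to\cF$ be any sequence of foliations without invariant algebraic curves.
Along a subsequence, $\mathbf M_j(0)\neq0$ for a fixed $j$.
Lemma~\ref{lem:covering} applies to a further subsequence, with $h_k=\mathbf M_j$.
Hence all foliations close enough to $\cF$ and having no invariant algebraic curves have coverings.
So $\overline\cU$ contains a neighborhood of $\cF$.
This property of $\cF$ is open, thus it holds on an open dense subset of $\cA_n$.

\paragraph{Minimal non-discrete foliations.}
Let $\cF$ be minimal and non-discrete, with complex hyperbolic singular points.
We prove that $\cF\in\cU$ by applying Lemma~\ref{lem:covering} to the constant sequence $\cF_k=\cF$ and a circle on a separatrix.

The leaf of $0\in S$ is dense.
So after a conjugation we have non-identical holonomy maps $h_k\to\id$ on a disc centered at $0$.
We may assume that $h_k(0)\neq0$.
Indeed, suppose that $h_k(0)=0$ for all large $k$.
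Take a holonomy germ $l$ such that $q=l(0)$ is a non-zero point of this disc.
Since $h_k\neq\id$, it moves some point $\mu^{j_k}q$, $j_k\geq0$.
By the Schwarz lemma applied to $h_k-\id$, the maps $\mu^{-j_k}h_k(\mu^{j_k}z)$ still tend to the identity.
They move $q$, so their conjugates by $l$ move $0$.
Therefore \eqref{eq:rescale} holds along a subsequence.

Take a germ $g$ with $g'(x)\notin\bR$.
Moving $x$ slightly, we may assume that $g(x)$ is sent to $0$ by some holonomy germ $l_1$.
One of the germs $l_1$ and $l_1\circ g$ has a non-real derivative at the preimage of $0$.
This gives the second condition of Lemma~\ref{lem:covering}.
\qed

\section{Volk's theorem with obstacles}
\label{sec:volk}

\subsection{Statement}

\begin{lemma}
\label{lem:connect}
Let $\cM\subset\cU$ be an effective submanifold of positive dimension, and let $\lambda_0\in\cM$.
Let $\Gamma_\lambda$ be a finite, possibly empty, union of moving loops, and let $A,B\colon\cM\to\CP$ be holomorphic maps.
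Suppose that for $\lambda=\lambda_0$ each of the points $A$, $B$ lies on a leaf $L$, in a connected component of $L\setminus\Gamma_{\lambda_0}$ that is dense in $\CP$.

Then every neighborhood of $\lambda_0$ in $\cM$ contains a non-empty submanifold of codimension one along which $A(\lambda)$ and $B(\lambda)$ are joined by a path on a leaf.
This path depends continuously on $\lambda$ and avoids $\Gamma_\lambda$.
\end{lemma}

For empty $\Gamma$, the assumption only says that the two points are regular.

\begin{proof}[Proof of Theorem~\ref{thm:separatrices} modulo Lemma~\ref{lem:connect}]
Any non-empty open subset of $\cU$ contains an effective submanifold of dimension $N$.
For each singular point, choose a point on one of its separatrices, depending holomorphically on $\lambda$.
Since $N\geq n^2+n$, we can apply Lemma~\ref{lem:connect} with empty $\Gamma$ to join the first of these points to each of the other $n^2+n$ in turn.
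\end{proof}

We deduce Lemma~\ref{lem:connect} from the following statement.

\begin{lemma}
\label{lem:loop}
Let $\cM\subset\cU$ be an effective submanifold of positive dimension.
Let $p(\lambda)$ be a point on a cross-section that depends holomorphically on $\lambda\in\cM$.
Then for a dense set of $\lambda_1\in\cM$ there is a loop on a leaf of $\cF_{\lambda_1}$, based at $p(\lambda_1)$, whose holonomy satisfies $h_\lambda(p(\lambda))\not\equiv p(\lambda)$ on $(\cM,\lambda_1)$.
\end{lemma}

Applying it to a point of a hyperbolic limit cycle, we get the inclusion needed for Theorem~\ref{thm:bif}.

\begin{corollary}
\label{cor:unstable}
Unstable foliations are dense in $\cU$. Thus $\Bif=\overline\cU$.
\end{corollary}

\subsection{A loop that does not persist}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Replace $\cM$ by an arbitrarily small ball in it.
We may assume that one covering $(\Delta,D,f_i)$ serves all $\lambda\in\cM$, and that the lifts of one path join $p(\lambda)$ to a point $q(\lambda)\in D$.
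The points $x_I(\lambda)$ from \eqref{eq:xI} are holomorphic in $\lambda$.

Suppose first that for some $\lambda_*\in\cM$, some path on a leaf joins $x_I(\lambda_*)$ to $x_J(\lambda_*)$, and its holonomy satisfies $h_\lambda(x_I(\lambda))\not\equiv x_J(\lambda)$.
By the Hurwitz theorem, for large $k$ the function
\[
 \lambda\mapsto h_\lambda\bigl(f_{I,k}(q(\lambda))\bigr)-f_{J,k}(q(\lambda))
\]
has a zero $\lambda_1$ near $\lambda_*$ and does not vanish identically.
The path that runs from $p$ through $q$, $f_{I,k}(q)$, $f_{J,k}(q)$ and $q$ back to $p$ is then the required loop.

So we may assume that
\begin{equation}
\label{eq:persist}
 \text{every equality } h_\lambda(x_I(\lambda))=x_J(\lambda)\text{ that holds at one point holds near it.}
\end{equation}
Take a holomorphic disc $\lambda(t)$, $|t|<1$, in $\cM$ with $\lambda'(0)\neq0$.
We shall show that $\lambda'(0)$ is tangent to an orbit of $PGL_3(\bC)$, which is a contradiction.
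Below we use $t$ as the parameter, and a dot denotes the derivative at $t=0$.

\paragraph{A holomorphic motion.}
By \eqref{eq:persist} for constant paths, two functions $x_I(t)$, $x_J(t)$ either coincide or are nowhere equal.
Every point of $\Delta$ has the form $x_I(0)$.
So the formula $\varphi_t(x_I(0))=x_I(t)$ defines injective maps $\varphi_t\colon\Delta\to D$, holomorphic in $t$, with $\varphi_0=\id$.
Any such family is jointly continuous, and $\varphi_t$ is quasiconformal with $|\bar\partial\varphi_t|\leq|t|\,|\partial\varphi_t|$, see \cite{MSS83,BR86}.
Thus for every disc $W\Subset\Delta$ we have
\[
 \int_W\left|\bar\partial\,\frac{\varphi_t-\id}t\right|^2\leq\frac{\area\varphi_t(W)}{1-|t|^2}.
\]
The quotients $(\varphi_t-\id)/t$ converge uniformly to the continuous function $v=\dot\varphi$.
Passing to the limit, we see that the distribution $\nu=\bar\partial v$ is a measurable function with $|\nu|\leq1$.

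By \eqref{eq:persist}, every holonomy germ from $\Delta$ to $\Delta$ satisfies $h_t\circ\varphi_t=\varphi_t\circ h_0$.
Differentiating in $t$ and then applying $\bar\partial$, we get
\begin{equation}
\label{eq:cocycle}
 v\circ h_0=h_0'\,v+\dot h,\qquad \nu=(\nu\circ h_0)\,\overline{h_0'}/h_0'.
\end{equation}

\paragraph{The function $v$ is holomorphic.}
Otherwise $\nu$ has a Lebesgue point $z_0\in\Delta$ with value $a\neq0$.
Put $t=0$ and choose $I$ so that $z_0\in g_k(\Delta)$ for all $k$, where $g_k=f_{I,k}$.
Let $r_k$ be the value of $|g_k'|$ at the center of $D$; then $r_k\to0$.
The maps $g_k$ are univalent on $D$.
By the Koebe distortion theorem, $|g_k'|$ is comparable to $r_k$ on $\Delta$, and a subsequence of $(g_k-z_0)/r_k$ converges to a univalent map $\Phi$ on $D$.
By the choice of $z_0$, we have $\nu\circ g_k\to a$ in $L^1(\Delta)$.

For large $k$ we have $g_k(\Delta)\subset\Delta$.
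Passing to the limit in \eqref{eq:cocycle} with $h_0=g_k$, we obtain $\nu=a\,\overline{\Phi'}/\Phi'$ almost everywhere in $\Delta$.
Now \eqref{eq:cocycle} says that $(\Phi\circ h_0)'/\Phi'$ is real for every holonomy germ from $\Delta$ to $\Delta$.
So in the chart $\Phi$ all these germs have real derivatives.
This contradicts Lemma~\ref{lem:total}.

\paragraph{A global vector field.}
Let $\omega_t$ define $\cF_{\lambda(t)}$, and put $\omega=\omega_0$.
Near a regular point, the projection to $\Delta$ along a path gives a family of first integrals $u_t$.
Choose a local holomorphic vector field $\xi$ such that
\[
 du_0(\xi)=v(u_0)-\dot u.
\]
Another path replaces $u_t$ by $h_t\circ u_t$.
By \eqref{eq:cocycle}, this multiplies both sides by $h_0'(u_0)$.
So $\xi$ is well defined modulo vector fields tangent to the foliation, and $\sigma=\omega(\xi)$ is a holomorphic section of $\cO(n+2)$ off the singular points.
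By the Hartogs theorem, it extends to $\CP$.

In an affine chart, write locally $\omega_t=b_t\,du_t$. Then
\[
 \dot\omega=\dot b\,du_0+b_0\,d\dot u,\qquad
 L_\xi\omega=\xi(b_0)\,du_0+b_0\bigl(v'(u_0)\,du_0-d\dot u\bigr).
\]
Hence $(\dot\omega+L_\xi\omega)\wedge\omega=0$.
By the Cartan formula, this is equivalent to
\begin{equation}
\label{eq:unfolding}
 (\dot\omega+d\sigma)\wedge\omega=\sigma\,d\omega .
\end{equation}
At a singular point we have $\omega=0$.
We also have $d\omega\neq0$ there, since the sum of the eigenvalues is not zero.
So $\sigma$ vanishes at all singular points.
Since $H^1(\CP,\cO(1-n))=0$, the sequence \eqref{eq:sequence} gives a global holomorphic vector field $\xi$ with $\omega(\xi)=\sigma$.

Lift $\xi$ to a linear vector field on $\bC^3$, and regard $\omega$ and $\dot\omega$ as homogeneous forms.
By \eqref{eq:unfolding}, $\dot\omega+L_\xi\omega$ is proportional to $\omega$.
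The ratio is a holomorphic function on $\CP$ minus a finite set, so it is constant.
Thus $\lambda'(0)$ is tangent to an orbit of $PGL_3(\bC)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:connect}}

Take a linearizing bidisc of $\cF_{\lambda_0}$ whose closure is disjoint from $\Gamma_{\lambda_0}$.
Let $c$ be the circle on its separatrix, and let $S$ be a small linearizing chart of $c$.
By the density assumption, $A$ and $B$ can be joined to points $a,b\in S\setminus\{0\}$ by paths on leaves that avoid $\Gamma_{\lambda_0}$.
Shrink $\cM$ so that, for all $\lambda\in\cM$,
\begin{itemize}
\item the lifts of these two paths avoid $\Gamma_\lambda$ and end at non-zero points $a(\lambda),b(\lambda)\in S$;
\item the lifts of $c$ that start in $S$ avoid $\Gamma_\lambda$.
\end{itemize}

Apply Lemma~\ref{lem:loop} to the point $0\in S$.
We get $\lambda_1\in\cM$ and a loop $\eta$ with holonomy $h_\lambda$ such that the function $y(\lambda)=h_\lambda^{-1}(0)$ vanishes at $\lambda_1$, but not identically.
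Consider the equation
\begin{equation}
\label{eq:connection}
 \mu(\lambda)^k\,b(\lambda)=h_\lambda^{-1}\bigl(\mu(\lambda)^j\,a(\lambda)\bigr).
\end{equation}
If it holds, then $B$ is joined to $A$ by the following path: go to $b$, make $k$ turns along $c$, follow the lift of $\eta$, make $j$ turns backwards along $c$, and go from $a$ to $A$.
Only the lift of $\eta$ can meet $\Gamma_\lambda$.
By Lemma~\ref{lem:obstacles}, it does not if $\mu^kb$ is small and differs from finitely many functions $e_i(\lambda)$.

Restrict all functions to a holomorphic disc through $\lambda_1$ on which $y\not\equiv0$.
Take this disc so small that each $y-e_i$ either vanishes identically or vanishes only at $\lambda_1$.
Fix a large $k$.
By the Hurwitz theorem, $y-\mu^kb$ has a zero $\lambda_2$ in the disc.
It does not vanish at $\lambda_1$, so this zero is isolated and differs from $\lambda_1$.
As $j\to\infty$, the right-hand side of \eqref{eq:connection} tends to $y$.
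So for large $j$ equation \eqref{eq:connection} has an isolated solution $\lambda_3$ in the disc, as close to $\lambda_2$ as we wish.

Let us check that $\mu^kb\neq e_i$ at $\lambda_3$.
If $e_i\equiv y$ on the disc, this follows from \eqref{eq:connection}, because $\mu^ja\neq0$.
Otherwise $\mu^kb=y\neq e_i$ at $\lambda_2$, and we conclude by continuity.

Thus the path avoids $\Gamma_\lambda$ for $\lambda=\lambda_3$, hence for all nearby solutions of \eqref{eq:connection} in $\cM$.
These solutions form an analytic hypersurface.
Its smooth part is the required submanifold.
\qed

\section{A leaf with many handles}
\label{sec:handles}

In this section we prove the following refinement of Theorem~\ref{thm:handles}.

\begin{theorem}
\label{thm:families}
Let $\cM\subset\cU$ be an effective submanifold of dimension $m$.
Then the foliations having a leaf with at least $\lfloor(m+1)/2\rfloor$ handles are dense in $\cM$.
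\end{theorem}

Theorem~\ref{thm:handles} is the case $m=N$, since $\Bif=\overline\cU$ and all foliations from $\cU$ are minimal.
The case $m=1$ shows that handles appear densely in every effective one-parameter family in $\cU$.
The key step is to create one handle with one equation.

\begin{lemma}
\label{lem:handle}
Let $\cM\subset\cU$ be an effective submanifold of positive dimension, and let $\Gamma_\lambda$ be a finite union of moving loops over $\cM$.
Then over some non-empty submanifold $\cM'\subset\cM$ of codimension at most one there are two moving loops that form a crossing pair and avoid $\Gamma_\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:families} modulo Lemma~\ref{lem:handle}]
Put $g=\lfloor(m+1)/2\rfloor$, and replace $\cM$ by any of its non-empty open subsets.
Apply Lemma~\ref{lem:handle} $g$ times, each time taking for $\Gamma$ the union of the loops already constructed.
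We get $g$ disjoint crossing pairs over a submanifold of dimension at least $m-g\geq g-1$.

Now apply Lemma~\ref{lem:connect} $g-1$ times, with empty $\Gamma$, to join a base point of the first pair to a base point of each of the others.
The pairs remain disjoint, and they now lie on one leaf.
By Section~\ref{sub:handles}, this leaf has at least $g$ handles.
\end{proof}

To prove Lemma~\ref{lem:handle}, we shall join the two sides of a simple limit cycle.
We need two lemmas about a single foliation $\cF\in\cU$.
In both of them, $K$ is a finite union of disjoint compact surfaces with smooth boundary, lying in leaves of $\cF$.
For a loop $\gamma$ on a leaf, denote by $\ell(\gamma)$ the logarithm of the absolute value of its multiplier.
It defines a homomorphism on the first homology group of the leaf.

\subsection{Simple cycles with small multipliers}

\begin{lemma}
\label{lem:simple}
There are simple loops $\gamma$ on leaves of $\cF$ that avoid $K$ and have arbitrarily large $|\ell(\gamma)|$.
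\end{lemma}

\begin{proof}
Take a linearizing bidisc disjoint from $K$.
Consider the circle $c=\{|x|=1,\ y=0\}$ with multiplier $\mu$, and the cross-section $S=\{x=1,\ |y|<1\}$.
The leaf of $c$ is dense, so it contains a smooth path $\eta$ from $0\in S$ to a point $q\in S\setminus\{0\}$.
Let $h$ be its holonomy.

For large $j$, the map $y\mapsto h(\mu^jy)$ has a fixed point $q_j$, and $q_j\to q$.
The corresponding loop consists of $j$ turns of the spiral \eqref{eq:spiral} that starts at $q_j$, followed by the lift $\eta_j$ of $\eta$ that starts at $\mu^jq_j$.
By Lemma~\ref{lem:obstacles}, this loop avoids $K$ for large $j$.

There is a constant $C$, independent of $j$, such that at every point where $\eta_j$ meets the spiral,
\[
 |y|\leq C|\mu|^j\qquad\text{or}\qquad |y|\geq1/C.
\]
Indeed, near a moment when $\eta$ meets $c$, the path $\eta_j$ runs in a plaque at distance $O(|\mu|^j)$ from the separatrix.
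Finitely many such time intervals cover all these moments, and outside them $\eta_j$ stays at a definite distance from $c$.

Remove the first $j_0$ and the last $j_0$ turns of the spiral, where $j_0$ is large and independent of $j$.
Since $|y|$ strictly decreases along the spiral, the remaining arc is simple and meets the rest of the loop only at its endpoints.
Its holonomy has derivative $\mu^{j-2j_0}$.

The rest of the loop has bounded length and stays in a fixed compact set of regular points.
It contains a simple arc with the same endpoints and no greater length.
The derivative of the holonomy along this second arc is bounded independently of $j$.
The two arcs form a simple loop with multiplier $O(|\mu|^j)$, which we can make smooth by a small isotopy.
\end{proof}

\subsection{Components of a cut leaf}

\begin{lemma}
\label{lem:sides}
Let $L$ be a leaf of $\cF$, and let $E$ be a connected component of $L\setminus K$.
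Then either $E$ is dense in $\CP$, or the closure of $E$ in $L$ is a compact surface with boundary to which finitely many distinct separatrices are attached.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\CP$ be the set of limits of the sequences in $E$ that leave every compact subset of $L$.
This set is closed.

Suppose that $\Lambda$ contains a regular point $p=\lim p_k$.
Take a path on the leaf of $p$ that starts at $p$, and lift it to paths that start at $p_k$.
The lifts have bounded lengths and stay away from the singular points.
So they also leave every compact subset of $L$.
In particular, for large $k$ they avoid $K$, and hence lie in $E$.
Therefore $\Lambda$ contains the whole leaf of $p$.
Since $\cF$ is minimal, $E$ is dense.

Now suppose that $\Lambda\subset\Sing\cF$.
Surround the singular points by disjoint linearizing bidiscs that avoid $K$.
Assume that $E$ contains a point $(x_0,y_0)$ of such a bidisc off the axes.
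Then it contains the whole spiral through this point, and so all the points $(x_0,e^{2\pi i\alpha k}y_0)$, $k\geq0$.
They lie in distinct plaques, thus the regular point $(x_0,0)$ belongs to $\Lambda$, a contradiction.
So $E$ meets the bidiscs in a union of separatrices.
The part of $E$ outside the bidiscs is relatively compact in $L$, since $\Lambda$ has no points there.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:handle}}

Fix $\lambda_0\in\cM$.
Let $K$ be a finite union of disjoint compact surfaces in the leaves of $\cF_{\lambda_0}$ that contains $\Gamma_{\lambda_0}$.

\paragraph{The first loop.}
Let $C$ be the sum of the numbers $|\ell|$ over all boundary circles of $K$ and over one circle on each separatrix.
Lemma~\ref{lem:simple} gives a simple loop $\gamma$ on some leaf $L$ that avoids $K$ and satisfies
\begin{equation}
\label{eq:large}
 |\ell(\gamma)|>C.
\end{equation}
It is a hyperbolic limit cycle.
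After we shrink $\cM$, it extends to a simple moving loop $\gamma_\lambda$ disjoint from $\Gamma_\lambda$.

\paragraph{The two sides.}
Let $R\subset L$ be a thin closed annulus around $\gamma$, disjoint from $K$.
Let $E_+$ and $E_-$ be the components of $L\setminus(K\cup R)$ adjacent to its two boundary circles.
In the plaque through the base point of $\gamma$, choose a short segment that crosses $\gamma$ once, transversally, and has endpoints $A\in E_+$ and $B\in E_-$.
This plaque depends holomorphically on $\lambda$, together with the base point.
So, shrinking $\cM$ again, we get holomorphic points $A(\lambda)$, $B(\lambda)$ joined by a segment that crosses $\gamma_\lambda$ once and avoids $\Gamma_\lambda$.

\paragraph{The second loop.}
It suffices to join $A(\lambda)$ to $B(\lambda)$, over a submanifold of codimension at most one, by a continuous family of paths that avoid $\Gamma_\lambda\cup\gamma_\lambda$.
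Such a path and the segment form a moving loop $\beta_\lambda$, and $(\gamma_\lambda,\beta_\lambda)$ is the required crossing pair.

If $E_+=E_-$, then such a path exists for $\lambda=\lambda_0$.
The condition that its lift starting at $A(\lambda)$ ends in the plaque of $B(\lambda)$ is one holomorphic equation, satisfied at $\lambda_0$.
We take for $\cM'$ the smooth part of its set of solutions near $\lambda_0$.

If $E_+\neq E_-$, then both components are dense in $\CP$.
Indeed, exactly one boundary circle of each of them lies on $R$.
If one of them were not dense, then by Lemma~\ref{lem:sides} the loop $\gamma$ would be homologous to a sum, with signs, of distinct boundary circles of $K$ and circles on distinct separatrices.
This contradicts \eqref{eq:large}.
Therefore Lemma~\ref{lem:connect} applies to the points $A$, $B$ and the loops $\Gamma_\lambda\cup\gamma_\lambda$, and provides $\cM'$.

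This proves Lemma~\ref{lem:handle}, and with it Theorems~\ref{thm:families} and~\ref{thm:handles}.
\qed

\end{document}
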